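\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}

\title{A Short Proof of Sensitivity Estimates and Spectral Convergence of the Stochastic Galerkin Method for Multiscale Kinetic Equations with Random Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu and Jin showed that, near equilibrium and uniformly in the Knudsen number, solutions of the Boltzmann equation with random data and a random collision kernel decay exponentially together with their derivatives in the random variable. They also showed that the stochastic Galerkin method is spectrally accurate, with an error that decays exponentially in time. We give a short proof whose only kinetic input is the spectral gap of the linearized collision operator. One linear energy estimate turns the problem into a quadratic equation in a Hilbert space, with bounds independent of the Knudsen number. The theorems then follow from the contraction principle and C\'ea's argument. The random part of the kernel need not be small.
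\end{abstract}

\section{Introduction}

We study the initial value problem
\begin{equation}\label{model}
\partial_t f+\frac1{\eps^\alpha}\,v\cdot\nabla_xf=\frac1{\eps^{1+\alpha}}\,\mathcal Q(f),\qquad f|_{t=0}=f_{in},
\end{equation}
for a particle density $f(t,x,v,z)$ with $x\in\mathbb T^d$ and $v\in\R^d$. The Knudsen number $\eps$ ranges over $(0,1]$. The values $\alpha=1$ and $\alpha=0$ give the incompressible Navier--Stokes and the acoustic scalings. Both $f_{in}$ and the collision operator $\mathcal Q$ may depend on a random variable $z$, which has density $\pi$ on an interval $I_z$.

One wants to know how the solution depends on $z$ at large times, and how well it is approximated by the stochastic Galerkin method based on generalized polynomial chaos (gPC-SG) \cite{HJ}. For linear equations, results uniform in $\eps$ were obtained in \cite{JLM,LW}. Liu and Jin \cite{LJ} treated the nonlinear Boltzmann equation near equilibrium. With constants independent of $\eps$, they proved the following.
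\begin{itemize}
\item[(i)] The perturbation and its first $r$ derivatives in $z$ decay exponentially in $H^s_{x,v}$ (their Theorem 4.4, and Theorem 2.5 for general models with random data).
\item[(ii)] A weighted energy of the gPC-SG solution with $K$ modes decays exponentially, uniformly in $K$ (their Theorem 5.1).
\item[(iii)] The gPC-SG error is $O(K^{-r})$ and decays exponentially (their Theorem 5.4).
\end{itemize}
Their proof reworks the deterministic energy estimates of Mouhot and Neumann \cite{CN} and Briant \cite{MB} for each of the three statements. It adds an induction on the order of the $z$-derivatives and a count of the nonzero triple products of basis polynomials. In (ii) and (iii) the angular kernel is $b_0+b_1z$ with $b_1=O(\eps)$. Daus, Jin and Liu \cite{DJL} kept this scheme but weakened the last condition. They require $b_0-(2^q+2)|b_1|\sup|z|$ to dominate a coercive kernel, where $k^q$ is the weight in (ii). Jin, Shao and Wang \cite{JSW} studied the whole space problem by means of Green's functions.

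Here we prove (i)--(iii) with a single energy estimate, which is linear and is proved in full. It says that the linearized equation defines an isomorphism $\cA$ between two Hilbert spaces of functions of $(t,x,v)$, with bounds independent of $\eps$. The Boltzmann equation then takes the form
\[
\cA(z)h=y(z)+\cB(z)(h,h)
\]
with $\cB$ bounded and bilinear. From that point on, $t$, $x$, $v$ and $\eps$ play no role. Statements (i) and (ii) are the contraction principle in two different norms, and (iii) is C\'ea's argument. We use no estimate from \cite{CN,MB,LJ}, no moment equations, and no regularizing property of the gain operator. The hypotheses also become weaker. We need no smallness of $b_1$, and (iii) holds for kernels that are not affine in $z$ once $r$ is large enough.

The ingredients have a history. Our energy contains the mixed term $\langle\nabla_xg,\nabla_vg\rangle$ of \cite{Vil,CN} with its purely microscopic part deleted, which makes it a compensating function in the sense of Kawashima \cite{Kaw}. Estimating $v$-derivatives only on the microscopic part is due to Guo \cite{Guo} and is used in \cite{MB}. Fixed point arguments in space-time norms like ours occur in work on hydrodynamic limits, for instance \cite{CGT}. Reading parametric regularity off an equation in a Banach space is standard for elliptic problems \cite{CD}, and so is the nonlinear form of C\'ea's argument \cite{BRR}. The weights $k^q$ come from Shu and Jin \cite{SJ}, and we handle them by a conjugation in the manner of Combes and Thomas \cite{CT}.

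Section \ref{sec:frame} states the linear estimate and the decay theorem for general models, and Section \ref{sec:proof} proves them. Section \ref{sec:boltz} treats the Boltzmann equation, Section \ref{sec:gpc} treats the gPC-SG method, and Section \ref{sec:concl} concludes.

\section{General Framework and Convergence to the Global Equilibrium}\label{sec:frame}

\subsection{Perturbative Setting and Small Scalings}

Let $\mathcal M$ be the global equilibrium, put $M=\sqrt{\mathcal M}$, and write $f=\mathcal M+\eps Mh$. Then \eqref{model} becomes
\begin{equation}\label{heq}
\eps^\alpha\partial_th+v\cdot\nabla_xh=\eps^{-1}\cL h+\cF(h,h),\qquad h(0)=h_{in},
\end{equation}
where $\cL$ is linear, $\cF$ is symmetric and bilinear, and both act on $v$ only. A function $h(t)$ solves \eqref{heq} with $\alpha=1$ exactly when $h(\eps t)$ solves it with $\alpha=0$. The same is true of the Galerkin system. We therefore take $\alpha=1$ in all proofs, and write
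\[
\cT=\eps\partial_t+v\cdot\nabla_x .
\]
Throughout, positive constants are independent of $\eps$, $z$, $t$ and $K$.

\subsection{Hypocoercivity Assumptions}

Fix an integer $s\ge1$ and a finite dimensional space $N$ of Schwartz functions of $v$. Let $\Pi$ be the orthogonal projection onto $N$ for the scalar product $\langle\cdot,\cdot\rangle$ of $L^2_v$, and put $g^\perp=g-\Pi g$. Fix a norm $\|\cdot\|_{\Lambda_v}$ that dominates the $L^2_v$ norm and is finite on Schwartz functions, and let $\|\cdot\|_{\Lambda_v'}$ be its dual. With $\partial^j_l=\partial_v^j\partial_x^l$, set
\[
\|g\|_{H^s}^2=\sum_{|j|+|l|\le s}\|\partial_l^jg\|_{L^2_xL^2_v}^2,\qquad
\|h\|_{H^{s,r}}^2=\sum_{m\le r}\|\partial_z^mh\|_{H^s}^2,\qquad
\|h\|_{H^{s,r}L^\infty_z}=\sup_z\|h\|_{H^{s,r}}.
\]
A subscript $\Lambda$ or $\Lambda'$ means that $L^2_v$ is replaced by $\Lambda_v$ or $\Lambda_v'$. Since $\pi$ is a probability density, the last norm dominates the $H^sH^r_z$ norm of \cite{LJ}, so we state results only for the supremum. The data lie in
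\[
H^s_\circ=\Big\{g\in H^s:\ \int_{\mathbb T^d}\Pi g\,dx=0\Big\}.
\]
We allow functions with values in $\R^K$. Then squared norms are summed over the components, $\Pi$ acts on each component, and $\cL$ may couple the components. The assumptions are these.
\begin{itemize}
\item[\bf A1.] $\cL\Pi=\Pi\cL=0$ and $\|\cL g\|_{\Lambda_v'}\le C\|g\|_{\Lambda_v}$.
\item[\bf A2.] $\langle\cL g,g\rangle\le-\lambda\|g^\perp\|_{\Lambda_v}^2$.
\item[\bf A3.] $\langle\partial_v^j\cL g,\partial_v^jg\rangle\le-\lambda\|\partial_v^jg\|_{\Lambda_v}^2+C\sum_{|i|<|j|}\|\partial_v^ig\|_{\Lambda_v}^2$ for $1\le|j|\le s$.
\item[\bf A4.] $\Pi\cF=0$ and $\|\cF(h,h)\|_{H^{s,r}_{\Lambda'}}\le C\|h\|_{H^{s,r}}\|h\|_{H^{s,r}_\Lambda}$.
\end{itemize}
They follow from the assumptions of \cite{LJ}: H1 and H3 give A1 and A2, the sum of H1$'$ and H2$'$ gives A3, and H4 and H5 give A4.

A \emph{solution} on $[0,T]$ is a function $g\in C([0,T];H^s)\cap L^2(0,T;H^s_\Lambda)$ that satisfies the equation and has $\cT g\in L^2(0,T;H^s_{\Lambda'})$. For abstract $\Lambda_v$, our estimates concern solutions for which the energy identities are valid, as in \cite{LJ}. For a weighted $L^2$ norm, which is the Boltzmann case, this is automatic. One mollifies in $x$ and cuts off in $v$, and both operations commute with $\cT$.

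\subsection{Convergence to the Global Equilibrium}

Define the dissipation
\[
D(g)=\|\Pi g\|_{H^s}^2+\eps^{-2}\|g^\perp\|_{H^s_\Lambda}^2 .
\]
It satisfies $D(g)\ge c\|g\|_{H^s_\Lambda}^2$.

\begin{proposition}\label{prop}
Assume A1--A3. There are $\tau,C>0$, depending on $\cL$ only through the constants in these assumptions, with the following property. If $g$ solves $\cT g-\eps^{-1}\cL g=S$ on $[0,T]$ with $\Pi S=0$ and $g(0)\in H^s_\circ$, then
\begin{equation}\label{lin}
\sup_{t\le T}e^{2\tau t}\|g\|_{H^s}^2+\int_0^Te^{2\tau t}D(g)\,dt
\le C\|g(0)\|_{H^s}^2+C\int_0^Te^{2\tau t}\|S\|_{H^s_{\Lambda'}}^2dt .
\end{equation}
\end{proposition}

\begin{theorem}[{\cite[Theorem 2.5(2)]{LJ}}]\label{thm:gen}
Assume A1--A4, with $\cL$ independent of $z$. Suppose that $h$ solves \eqref{heq} with $h_{in}(z)\in H^s_\circ$, and that $\partial_z^mh$ solves the differentiated equation for $m\le r$. If $\delta=\|h_{in}\|_{H^{s,r}L^\infty_z}$ is at most a constant $\delta_0$, then
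\begin{equation}\label{decay}
\|h(t)\|_{H^{s,r}L^\infty_z}\le C\delta\,e^{-\eps^{1-\alpha}\tau t}.
\end{equation}
\end{theorem}

\begin{remark}
Our statements spell out several conditions that the proofs in \cite{LJ} use: the data are small, their global moments vanish, and $\lambda$ does not depend on $z$. We also display the factor $C$ in \eqref{decay}, which in \cite{LJ} is left implicit in an equivalence of norms. It cannot be taken equal to $1$. Indeed, for the Boltzmann equation with $h_{in}=\rho(x)M$, the $H^s$ norm has zero time derivative at $t=0$.
\end{remark}

\section{Proof of Proposition \ref{prop} and Theorem \ref{thm:gen}}\label{sec:proof}

Call an operator \emph{smoothing} if it is a finite sum of maps $g\mapsto\langle g,\varphi\rangle\chi$ with $\varphi,\chi$ Schwartz functions. Such an operator is bounded from $L^2_v$ to $\Lambda_v$. It stays smoothing when composed on either side with $v_i$ or $\partial_{v_i}$. The projection $\Pi$ is an example.

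\begin{proof}[Proof of Proposition \ref{prop}]
Put $a=\Pi g$ and $w=g^\perp$, and abbreviate $\|S\|=\|S\|_{H^s_{\Lambda'}}$. Let $(\cdot,\cdot)_m$ and $|\cdot|_m$ be the scalar product and the norm of $H^m_xL^2_v$. For $0\le n\le s$ let
\[
E_n=\sum_{|j|=n,\ |l|\le s-n}\|\partial_l^jw\|_{L^2_xL^2_v}^2,\qquad
D_n=\eps^{-2}\sum_{|j|=n,\ |l|\le s-n}\|\partial_l^jw\|_{L^2_x\Lambda_v}^2 .
\]
Since $\eps\le1$, we have $E_n\le CD_n$ and $|g|_s\le|a|_s+CD_0^{1/2}$.

\smallskip\noindent\emph{Step 1: the microscopic part.}
Pair the equation with $\eps^{-1}g$ in $(\cdot,\cdot)_s$. The transport term vanishes, and $(S,g)_s=(S,w)_s$. By A2 and Young's inequality,
\begin{equation}\label{s1}
\frac d{dt}|g|_s^2\le-2\lambda D_0+2\|S\|D_0^{1/2}\le-\lambda D_0+C\|S\|^2 .
\end{equation}

\noindent\emph{Step 2: the macroscopic part.}
Let
\[
U_i=\partial_{v_i}-(1-\Pi)\partial_{v_i}(1-\Pi)=\partial_{v_i}\Pi+\Pi\partial_{v_i}(1-\Pi),\qquad U=-\sum_iU_i\partial_{x_i}.
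\]
Each $U_i$ is skew-symmetric and smoothing, and it agrees with $\partial_{v_i}$ on $N$. Hence $U$ is symmetric, $|(g,Ug)_{s-1}|\le C|g|_s^2$, and
\[
\eps\frac d{dt}(g,Ug)_{s-1}=2\big(-v\cdot\nabla_xg+\eps^{-1}\cL w+S,\ Ug\big)_{s-1}.
\]
Insert $g=a+w$. The only term that contains neither $w$ nor $S$ is
\[
2(v\cdot\nabla_xa,\ \nabla_x\cdot\nabla_va)_{s-1}=-|\nabla_xa|_{s-1}^2 .
\]
This identity holds because, for each Fourier mode $\xi$ in $x$,
\[
\int(\xi\cdot v)\,\xi\cdot\nabla_v|\hat a|^2\,dv=-|\xi|^2\int|\hat a|^2\,dv .
\]
The other terms are at most $C(D_0^{1/2}+\|S\|)|g|_s$, by A1 and because $U_i$ and $v_kU_i$ are smoothing. Applying $\Pi$ to the equation and integrating in $x$ shows that $\int a\,dx$ stays zero. So $|a|_s\le C|\nabla_xa|_{s-1}$ by Poincar\'e's inequality, and we obtain
\begin{equation}\label{s2}
\eps\frac d{dt}(g,Ug)_{s-1}\le-c|a|_s^2+CD_0+C\|S\|^2 .
\end{equation}

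\noindent\emph{Step 3: velocity derivatives.}
Applying $1-\Pi$ to the equation gives $\cT w=\eps^{-1}\cL w+S+[\Pi,v\cdot\nabla_x]g$. For $|j|=n\ge1$ and $|l|\le s-n$, it follows that
\[
\cT\partial_l^jw=\eps^{-1}\partial_v^j\cL\,\partial_x^lw+\partial_l^jS+\partial_l^j[\Pi,v\cdot\nabla_x]g-[\partial_l^j,v\cdot\nabla_x]w .
\]
The third term on the right is bounded in $L^2_{x,v}$ by $C|g|_s$, since $[\Pi,v_k]$ is smoothing and $|l|+1\le s$. The fourth has $n-1$ derivatives in $v$ and $|l|+1$ in $x$, so it is bounded by $CD_{n-1}^{1/2}$. Pair with $\eps^{-1}\partial_l^jw$, sum over $j$ and $l$, and use A3 and Young's inequality:
\begin{equation}\label{s3}
\frac d{dt}E_n\le-\lambda D_n+C\Big(|a|_s^2+\sum_{m<n}D_m+\|S\|^2\Big).
\end{equation}

\noindent\emph{Step 4: summation.}
For $0<\kappa<1$ let
\[
\mathcal E=|g|_s^2+\kappa\eps\,(g,Ug)_{s-1}+\sum_{n=1}^s\kappa^{n+1}E_n .
\]
By \eqref{s1}--\eqref{s3},
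\[
\frac{d\mathcal E}{dt}\le-(\lambda-C\kappa)\Big(D_0+\sum_{n=1}^s\kappa^{n+1}D_n\Big)-\kappa(c-C\kappa)|a|_s^2+C\|S\|^2 .
\]
Fix $\kappa$ small. Since $\|a\|_{H^s}\le C|a|_s$, the functional $\mathcal E$ is equivalent to $\|g\|_{H^s}^2$, and the negative terms control $D(g)\ge c\,\mathcal E$. Thus $\mathcal E'+2\tau\mathcal E+cD(g)\le C\|S\|^2$ for some $\tau>0$. Multiply by $e^{2\tau t}$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Fix $z$ and apply Proposition \ref{prop} to the vector $g=(\partial_z^mh)_{m\le r}$, with source $S=(\partial_z^m\cF(h,h))_{m\le r}$. Let $\phi(T)$ be the left side of \eqref{lin}. By A4, $\phi\le C\delta^2+C\phi^2$, and we may take $C\ge1$. The function $\phi$ is continuous and $\phi(0)\le\delta^2$. So $\phi\le2C\delta^2$ for all $T$, provided that $4C^2\delta^2<1$.
\end{proof}

\section{The Boltzmann Equation with Random Inputs}\label{sec:boltz}

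\subsection{The Basic Setup}

From now on $d\ge2$, $s>d/2$, $0\le\gamma\le1$, $\mathcal M=(2\pi)^{-d/2}e^{-|v|^2/2}$, and
\[
\mathcal Q(f)=\int_{\R^d\times\mathbb S^{d-1}}|u|^\gamma\,b(\cos\theta,z)\,(f'f_*'-ff_*)\,dv_*\,d\sigma .
\]
Here $u=v-v_*$ and $\cos\theta=\sigma\cdot u/|u|$. The functions $f_*$, $f'$, $f'_*$ are the values of $f$ at
\begin{equation}\label{vel}
v_*=v-u,\qquad v'=v-\tfrac12(u-|u|\sigma),\qquad v_*'=v-\tfrac12(u+|u|\sigma).
\end{equation}
For $\beta\in L^\infty(-1,1)$, of either sign, and a Schwartz function $\mu$, put
\[
\Gamma_\mu(f,g)=\int|u|^\gamma\beta(\cos\theta)\,\mu_*\,(f_*'g'-f_*g)\,dv_*\,d\sigma,
\]
\[
\cF_\beta(f,g)=\tfrac12\big(\Gamma_M(f,g)+\Gamma_M(g,f)\big),\qquad \cL_\beta g=2\cF_\beta(M,g).
\]
Then \eqref{heq} holds with $\cL=\cL_{b(z)}$ and $\cF=\cF_{b(z)}$, where $b(z)=b(\cdot,z)$. We take
\[
N=\operatorname{span}\{M,\ v_1M,\dots,v_dM,\ |v|^2M\},\qquad
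\|g\|_{\Lambda_v}=\|\nu^{1/2}g\|_{L^2_v},\qquad \nu=(1+|v|^2)^{\gamma/2}.
\]

For a Banach space $E$ and $r\ge1$, let $W^{r,\infty}(I_z;E)$ consist of the maps whose derivatives of order less than $r$ are bounded and Lipschitz. For $r=0$ it consists of the bounded measurable maps. We make two assumptions on the kernel.
\begin{itemize}
\item[\bf B1.] $b\in W^{r,\infty}(I_z;L^\infty(-1,1))$.
\item[\bf B2.] $\cL_{b(z)}$ satisfies A2 with $\lambda$ independent of $z$.
\end{itemize}
B1 follows from the bounds on $\partial_z^kb$ assumed in \cite{LJ}. B2 is the classical spectral gap, which \cite{LJ} also takes as given. By \cite[Theorem 1.1]{MC}, it holds if $b\ge0$ and $\int\min\{b(\sigma_1\cdot\sigma,z),b(\sigma_2\cdot\sigma,z)\}\,d\sigma$ has a positive lower bound independent of $\sigma_1,\sigma_2\in\mathbb S^{d-1}$ and $z$.

\begin{theorem}[{\cite[Theorem 4.4]{LJ}}]\label{thm:boltz}
Assume B1 and B2, and let $h_{in}\in W^{r,\infty}(I_z;H^s_\circ)$. If $\delta=\|h_{in}\|_{H^{s,r}L^\infty_z}$ is at most a constant $\delta_0$, then \eqref{heq} has a unique global solution, and it satisfies \eqref{decay}.
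\end{theorem}

\subsection{Verification of the Assumptions}

\begin{lemma}\label{lem:coll}
For every $\beta\in L^\infty$ we have $\Pi\cF_\beta=0$, $\cL_\beta\Pi=0$, and
\begin{align}
\|\cF_\beta(f,g)\|_{H^s_{\Lambda'}}&\le C\|\beta\|_\infty\big(\|f\|_{H^s}\|g\|_{H^s_\Lambda}+\|f\|_{H^s_\Lambda}\|g\|_{H^s}\big),\label{Fb}\\
\|\cL_\beta g\|_{H^s_{\Lambda'}}&\le C\|\beta\|_\infty\|g^\perp\|_{H^s_\Lambda}.\label{Lb}
\end{align}
Under B1 and B2, the operators $\cL_{b(z)}$ satisfy A1--A3 uniformly in $z$.
\end{lemma}

\begin{proof}
The two identities express that $1$, $v$ and $|v|^2$ are collision invariants, which does not depend on the sign of $\beta$. The map $(v,v_*,\sigma)\mapsto(v',v_*',u/|u|)$ preserves both $|u|$ and the measure $dv\,dv_*\,d\sigma$. So the Cauchy--Schwarz inequality gives
\[
|\langle\Gamma_\mu(f,g),\varphi\rangle|\le C\|\beta\|_\infty\Big(\iint|u|^\gamma f_*^2g^2\,dv\,dv_*\Big)^{1/2}\Big(\iint|u|^\gamma\mu_*^2\varphi^2\,dv\,dv_*\Big)^{1/2}.
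\]
Since $|u|^\gamma\le\nu+\nu_*$, this yields
\begin{equation}\label{Gb}
\|\Gamma_\mu(f,g)\|_{\Lambda_v'}\le C_\mu\|\beta\|_\infty\big(\|f\|_{L^2_v}\|g\|_{\Lambda_v}+\|f\|_{\Lambda_v}\|g\|_{L^2_v}\big).
\end{equation}
Take $u$ as the variable of integration. By \eqref{vel}, all arguments are then translates of $v$, so
\begin{equation}\label{leib}
\partial_{v_i}\Gamma_\mu(f,g)=\Gamma_{\partial_{v_i}\mu}(f,g)+\Gamma_\mu(\partial_{v_i}f,g)+\Gamma_\mu(f,\partial_{v_i}g).
\end{equation}
Thus $\partial_l^j\cF_\beta(f,g)$ is a sum of terms of the type estimated in \eqref{Gb}, with $n_1$ derivatives on $f$ and $n_2$ on $g$, where $n_1+n_2\le s$. The two factors have $s-n_1$ and $s-n_2$ further derivatives in $L^2_x$, and $(s-n_1)+(s-n_2)>d/2$. H\"older's and Sobolev's inequalities in $x$ now give \eqref{Fb}. Taking $f=M$ and using $\cL_\beta g=\cL_\beta g^\perp$ gives \eqref{Lb}. A1 follows from \eqref{Gb}.

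For A3, note that \eqref{Gb} and \eqref{leib} imply
\[
\|\partial_v^j\cL_\beta g-\cL_\beta\partial_v^jg\|_{\Lambda_v'}\le C\|\beta\|_\infty\sum_{|i|<|j|}\|\partial_v^ig\|_{\Lambda_v}.
\]
Apply B2 to $\partial_v^jg$, and use $\|\Pi\partial_v^jg\|_{\Lambda_v}\le C\|g\|_{L^2_v}$ and Young's inequality. This gives A3 with $\lambda/4$ in place of $\lambda$.
\end{proof}

\subsection{Uncertainties from Random Collision Kernels}\label{sec:kernel}

Call $\cL$ \emph{admissible} if it satisfies A1--A3 and is bounded from $H^s_\Lambda$ to $H^s_{\Lambda'}$. We fix the constants in this definition so that all the $\cL_{b(z)}$ qualify, and so does
\[
\cL^0=-(1-\Pi)\nu(1-\Pi).
\]
This is possible because $\cL^0+\nu$ is smoothing and $|\partial_v^i\nu|\le C\nu$. The admissible operators form a convex set. Let $\tau$ be the rate that Proposition \ref{prop} gives for them.

Let $Y$ be the space of pairs $(g_0,S)$ with $g_0\in H^s_\circ$ and $\Pi S=0$. Let $X$ be the space of $g\in C([0,\infty);H^s)$ with $(g(0),\cT g)\in Y$. In both cases we require the following Hilbert norms to be finite:
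\[
\|(g_0,S)\|_Y^2=\|g_0\|_{H^s}^2+\int_0^\infty e^{2\tau t}\|S\|_{H^s_{\Lambda'}}^2dt,\qquad
\|g\|_X^2=\|(g(0),\cT g)\|_Y^2+\int_0^\infty e^{2\tau t}D(g)\,dt .
\]

\begin{lemma}\label{lem:iso}
The space $X$ is complete, and
\begin{equation}\label{eval}
\|g(t)\|_{H^s}\le Ce^{-\tau t}\|g\|_X .
\end{equation}
For admissible $\cL$, the map $\cA_\cL g=(g(0),\cT g-\eps^{-1}\cL g)$ is an isomorphism from $X$ onto $Y$, and $\|\cA_\cL\|+\|\cA_\cL^{-1}\|\le C$. The same holds for $\R^K$-valued functions.
\end{lemma}

\begin{proof}
Since $\cL g=\cL g^\perp$, we have $\eps^{-1}\|\cL g\|_{H^s_{\Lambda'}}\le CD(g)^{1/2}$. So $\cA_\cL$ is bounded, and Proposition \ref{prop} gives
\[
\sup_te^{\tau t}\|g(t)\|_{H^s}+\|g\|_X\le C\|\cA_\cL g\|_Y .
\]
This proves \eqref{eval}, hence the completeness of $X$, and shows that $\cA_\cL$ is injective with closed range. The bound is uniform along the segment from $\cL^0$ to $\cL$. By the method of continuity \cite[Theorem 5.2]{GT}, it remains to show that $\cA_{\cL^0}$ has dense range.

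Take data that are smooth, Schwartz in $v$ and compactly supported in $t$. The semigroup $g\mapsto e^{-\nu t/\eps^2}g(x-tv/\eps,v)$ and the smoothing operator $\cL^0+\nu$ act boundedly on every polynomially weighted Sobolev space. Duhamel's formula therefore gives a smooth solution, Schwartz in $v$, on every $[0,T]$. By Proposition \ref{prop}, it lies in $X$.
\end{proof}

Now put
\[
\cA(z)=\cA_{\cL_{b(z)}},\qquad \cB(z)(f,g)=\big(0,\cF_{b(z)}(f,g)\big),\qquad y(z)=(h_{in}(z),0).
\]
Equation \eqref{heq} reads
\begin{equation}\label{abs}
\cA h=y+\cB(h,h).
\end{equation}
By \eqref{Fb}, \eqref{Lb} and \eqref{eval},
\begin{equation}\label{bounds}
\|(0,\eps^{-1}\cL_\beta g)\|_Y\le C\|\beta\|_\infty\|g\|_X,\qquad
\|(0,\cF_\beta(f,g))\|_Y\le C\|\beta\|_\infty\|f\|_X\|g\|_X .
\end{equation}
We shall use the contraction principle in the following form.
\begin{itemize}
\item[(CP)] Let $\mathcal C$ be a bilinear map on a Banach space, and suppose that $4\|\mathcal C\|\,\|g_0\|<1$. Then $g\mapsto g_0+\mathcal C(g,g)$ is a contraction of the closed ball of radius $2\|g_0\|$.
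\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:boltz}]
The operators $\cL_\beta$ and $\cF_\beta$ are linear in $\beta$. By B1 and \eqref{bounds}, $\cA$ and $\cB$ are therefore bounded in $W^{r,\infty}$ as operator-valued functions of $z$. So is $\cA^{-1}$, by Lemma \ref{lem:iso} and the formula $\partial_z\cA^{-1}=-\cA^{-1}(\partial_z\cA)\cA^{-1}$. By Leibniz's rule, (CP) applies in $W^{r,\infty}(I_z;X)$ with $g_0=\cA^{-1}y$ and $\mathcal C=\cA^{-1}\cB$. We obtain a solution of \eqref{abs} with
\begin{equation}\label{hX}
\|h\|_{W^{r,\infty}(I_z;X)}\le C\delta ,
\end{equation}
and \eqref{eval} gives \eqref{decay}.

For uniqueness, fix $z$ and let $h^\sharp$ be another solution. The same estimates hold for the norms $X_T$ taken over $[0,T]$, so
\[
\|h-h^\sharp\|_{X_T}\le C\|h+h^\sharp\|_{X_T}\|h-h^\sharp\|_{X_T}.
\]
The factor $C\|h+h^\sharp\|_{X_T}$ is continuous in $T$. For small $\delta_0$ it is less than $1$ as long as the two solutions agree. Hence they agree for all time.
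\end{proof}

\section{Spectral Accuracy of the gPC-SG Method}\label{sec:gpc}

\subsection{The gPC Based Stochastic Galerkin Method}

In this section we assume B1 and B2, and that $|z|\le C_z$ on $I_z$. Let $\psi_k$ be the orthonormal polynomial of degree $k-1$ for $\pi$. As in \cite{LJ}, we assume that
\begin{equation}\label{basis}
\|\psi_k\|_{L^\infty(I_z)}\le Ck^p\qquad\text{for some }p\ge0 .
\end{equation}
Let $P_K$ be the orthogonal projection in $L^2(\pi)$ onto the span of $\psi_1,\dots,\psi_K$, with $P_0=0$. The gPC-SG solution $h^K=\sum_{k\le K}h_k\psi_k$ is defined by
\begin{equation}\label{SG}
\eps^\alpha\partial_th^K+v\cdot\nabla_xh^K=P_K\big[\eps^{-1}\cL_bh^K+\cF_b(h^K,h^K)\big],\qquad h^K(0)=P_Kh_{in}.
\end{equation}

For $g=\sum g_k\psi_k$ with values in $X$ or $Y$, put $\|g\|_q^2=\sum k^{2q}\|g_k\|^2$. Thus $\|\cdot\|_0$ is the $L^2(\pi)$ norm. Let $X_K$ and $Y_K$ be the spaces of polynomials of degree less than $K$ with values in $X$ and $Y$. For $g\in X_K$ and $q>p+\frac12$, \eqref{basis} and the Cauchy--Schwarz inequality give
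\begin{equation}\label{sup}
\sup_z\|g(z)\|_X\le C\|g\|_q,\qquad \sup_z\|g(z)\|_X\le CK^{p+1/2}\|g\|_0 .
\end{equation}

Regard $P_K\cL_b$ as an operator on $\R^K$-valued functions. It is admissible. Indeed, $P_K$ has norm one, commutes with $\Pi$ and $\partial_l^j$, and can be dropped when paired with a polynomial of degree less than $K$. So it suffices to integrate the inequalities for $\cL_{b(z)}$ against $\pi$. By Lemma \ref{lem:iso}, the operator $\cA_K=P_K\cA:X_K\to Y_K$ is invertible, and
\begin{equation}\label{stab}
\|\cA_K^{-1}\zeta\|_0\le C\|\zeta\|_0\qquad(\zeta\in Y_K).
\end{equation}
The system \eqref{SG} is therefore the fixed point equation $h^K=\Phi(h^K)$, where
\[
\Phi(g)=\cA_K^{-1}P_K\big[y+\cB(g,g)\big].
\]
By \eqref{bounds} and \eqref{stab},
\begin{equation}\label{lip}
\|\Phi(f)-\Phi(g)\|_0\le C\sup_z\|f+g\|_X\;\|f-g\|_0 .
\end{equation}
As in Section \ref{sec:kernel}, this inequality on $[0,T]$ shows that a fixed point with $\sup_z\|h^K\|_X$ small is the only solution of \eqref{SG}.

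\subsection{Hypocoercivity Estimate of the gPC Solution}

\begin{theorem}[{\cite[Theorem 5.1 and Corollary 5.3]{LJ}}]\label{thm:energy}
Let $b=b_0+b_1z$ with $b_0,b_1\in L^\infty(-1,1)$, let $q>p+\frac12$, and let $h_{in}(z)\in H^s_\circ$. Put
\[
E^K(t)=\sum_{k=1}^Kk^{2q}\|h_k(t)\|_{H^s}^2 .
\]
If $E^K(0)$ is at most a constant $\eta$, then \eqref{SG} has a unique global solution, and
\[
E^K(t)+\sup_z\|h^K(t,z)\|_{H^s}^2\le C\,E^K(0)\,e^{-2\eps^{1-\alpha}\tau t}.
\]
\end{theorem}

The statement in \cite{LJ} requires in addition that $b_1=O(\eps)$ and $q>p+2$.

\begin{proof}
We show that $\cA_K^{-1}$ and $\cB$ are bounded for the norm $\|\cdot\|_q$.

\smallskip\noindent\emph{The linear part.}
Write $\cA(z)=\cA^{(0)}+z\cA^{(1)}$, where $\|\cA^{(1)}\|\le C$ by \eqref{bounds}. In the basis $(\psi_k)$ we have $\cA_K=I\otimes\cA^{(0)}+J\otimes\cA^{(1)}$. The matrix $J_{ki}=\int z\psi_k\psi_i\,\pi\,dz$ is tridiagonal, and $|J_{ki}|\le C_z$. Let $\Omega=\operatorname{diag}\big((k+k_0)^q\big)$ with $k_0\ge1$. Then
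\[
\Omega\cA_K\Omega^{-1}=\cA_K+(\Omega J\Omega^{-1}-J)\otimes\cA^{(1)},\qquad
\|\Omega J\Omega^{-1}-J\|\le2C_z\big((1+1/k_0)^q-1\big).
\]
Fix $k_0$ large, independently of $K$. By \eqref{stab} and a Neumann series, $\Omega\cA_K^{-1}\Omega^{-1}$ is bounded for $\|\cdot\|_0$. Since $k^q\le(k+k_0)^q\le(1+k_0)^qk^q$, it follows that $\|\cA_K^{-1}\zeta\|_q\le C\|\zeta\|_q$.

\smallskip\noindent\emph{The bilinear part.}
Let $e_n(g)=\|g-P_ng\|_0$, so that $e_n(g)^2=\sum_{k>n}\|g_k\|^2$. Exchanging the order of summation shows that
\begin{equation}\label{tail}
\|g\|_q^2\quad\text{is equivalent to}\quad\sum_{n\ge0}(n+1)^{2q-1}e_n(g)^2 .
\end{equation}
Let $f,g\in X_K$ and $\zeta=\cB(f,g)$. The polynomial $\cB(P_nf,P_ng)$ has degree less than $2n$. Hence, by \eqref{bounds} and \eqref{sup},
\[
e_{2n+1}(\zeta)\le e_{2n}(\zeta)\le\|\cB(f-P_nf,g)+\cB(P_nf,g-P_ng)\|_0
\le C\big(e_n(f)\|g\|_q+\|f\|_q\,e_n(g)\big).
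\]
Summing as in \eqref{tail} gives $\|P_K\zeta\|_q\le\|\zeta\|_q\le C\|f\|_q\|g\|_q$.

\smallskip
Since $\|P_Ky\|_q^2=E^K(0)$, (CP) applies to $\Phi$ in $(X_K,\|\cdot\|_q)$. It gives a solution with
\begin{equation}\label{hK}
\sup_z\|h^K\|_X\le C\|h^K\|_q\le C\,E^K(0)^{1/2}.
\end{equation}
The theorem follows from \eqref{eval}.
\end{proof}

\subsection{Estimate of the gPC Error}

\begin{theorem}[{\cite[Theorem 5.4]{LJ}}]\label{thm:error}
Let the hypotheses of Theorem \ref{thm:boltz} hold. Assume also one of the following:
\begin{itemize}
\item[(a)] the hypotheses of Theorem \ref{thm:energy} hold;
\item[(b)] $r\ge p+\frac12$.
\end{itemize}
If the constants $\delta_0$ and $\eta$ are small enough, then \eqref{SG} has a unique global solution, and
\[
\Big(\int_{I_z}\|h(t,z)-h^K(t,z)\|_{H^s}^2\,\pi(z)\,dz\Big)^{1/2}\le C\delta\,\frac{e^{-\eps^{1-\alpha}\tau t}}{K^r}.
\]
\end{theorem}

Case (a) is the theorem of Liu and Jin. The condition $E^K(0)\le\eta$ enters their proof through their Corollary 5.3, and it is listed explicitly in the restatement \cite[Theorem 3.1]{DJL}. Case (b) needs neither this condition nor an affine kernel. For Legendre ($p=\frac12$) and Chebyshev ($p=0$) polynomials, it covers every $r\ge1$.

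\begin{proof}
We use Jackson's theorem \cite[Chapter 7]{DL}. For $r\ge1$, it provides linear operators from $C(\overline{I_z})$ into the polynomials of degree less than $K$, with uniform error at most $C_rK^{-r}\|\varphi\|_{W^{r,\infty}}$ on each $\varphi\in W^{r,\infty}(I_z)$. Being linear, these operators obey the same bound on $X$-valued functions, as one sees by pairing with unit vectors of $X$. So by \eqref{hX} there is $\tilde h\in X_K$ with
\begin{equation}\label{jack}
\sup_z\|h-\tilde h\|_X\le C\delta K^{-r}.
\end{equation}
For $r=0$, take $\tilde h=0$.

By \eqref{abs}, every $g\in X_K$ satisfies
\[
\Phi(g)-\tilde h=\cA_K^{-1}P_K\big[\cA(h-\tilde h)+\cB(g+h,\,g-h)\big].
\]
Write $g-h=(g-\tilde h)+(\tilde h-h)$, and apply \eqref{stab}, \eqref{bounds}, \eqref{hX} and \eqref{jack}. We find constants $\rho,C_1>0$ such that, for small $\delta_0$,
\begin{equation}\label{cea}
\|\Phi(g)-\tilde h\|_0\le C_1\delta K^{-r}+\tfrac12\|g-\tilde h\|_0\qquad\text{whenever }\ \sup_z\|g\|_X\le\rho .
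\end{equation}
We take $\rho$ so small that, by \eqref{lip}, $\Phi$ has Lipschitz constant $\frac12$ on the set of these $g$.

In case (a), \eqref{hK} allows us to take $g=h^K=\Phi(h^K)$ in \eqref{cea} when $\eta$ is small. This gives
\begin{equation}\label{ball}
\|h^K-\tilde h\|_0\le2C_1\delta K^{-r}.
\end{equation}
In case (b), consider the ball $\|g-\tilde h\|_0\le2C_1\delta K^{-r}$ in $X_K$. By \eqref{hX}, \eqref{jack} and the second inequality in \eqref{sup}, its elements satisfy
\[
\sup_z\|g\|_X\le C\delta\,(1+K^{p+1/2-r})\le\rho
\]
when $\delta_0$ is small. By \eqref{cea}, $\Phi$ is a contraction of this ball. Its fixed point is $h^K$, so \eqref{ball} holds again.

In both cases, \eqref{jack} and \eqref{ball} give $\|h-h^K\|_0\le C\delta K^{-r}$. The theorem follows from \eqref{eval}.
\end{proof}

\section{Conclusion}\label{sec:concl}

The sensitivity and convergence theorems of \cite{LJ} follow from one linear estimate. Its uniformity in $\eps$ survives changes of the kernel because the norm of $X$ controls $\eps^{-1}g^\perp$, and because every $\cL_\beta$ vanishes on $N$ and takes values in $N^\perp$. This is why neither the $z$-derivatives of the kernel nor the Galerkin coupling has to be small.

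Like the original, the argument is perturbative and is set on the torus. Its Galerkin part needs a bounded interval $I_z$ and condition \eqref{basis}. We have not treated unbounded random variables or boundary value problems.

\end{document}
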